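# A short proof of Bateman's single annulus estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bateman proved that the Hilbert transform along a measurable one-variable vector field is bounded on $L^p(\mathbb R^2)$, $1<p<\infty$, on functions with frequencies in a single band. We give a short proof for the full range of $p$. Viewing a function on the plane as an $L^p$-valued function on the line, we need only a Calderón–Zygmund decomposition and a packing inequality for large averages. The proof uses no wave packet decomposition, square function or Kakeya-type estimate, and it does not assume Carleson's theorem. It also gives mixed-norm bounds.

## 1. Introduction

Let $v=(v_1,v_2):\mathbb R\to\mathbb R^2\setminus\{0\}$ be measurable with $|v_2|\le |v_1|$, and put
$$H_vf(x,y)=\mathrm{p.v.}\int f\big((x,y)-t\,v(x)\big)\,\frac{dt}{t}.$$
For $w>0$, let $\tau$ be the trapezoid with corners $(\pm1/w,1/w)$ and $(\pm2/w,2/w)$. Let $\Pi_\tau$ be the Fourier projection onto $\tau$.

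**Theorem 1** (Bateman [2]). *For $1<p<\infty$,*
$$\|H_v\Pi_\tau f\|_{L^p(\mathbb R^2)}\le C_p\|\Pi_\tau f\|_{L^p(\mathbb R^2)},$$
*with $C_p$ independent of $v$ and $w$.*

### Previous results

For $p=2$, Theorem 1 follows from Plancherel's theorem and the Carleson–Hunt theorem [6, 12]. Lacey and Li proved it for $p>2$, for arbitrary measurable vector fields [14]. They also gave a method for some $p<2$, conditional on a Kakeya-type maximal estimate [15].

Bateman [2] obtained the full range. His proof reduces the operator to a sum of planar wave packets. It then combines tree, size and density lemmas, a localized Bessel inequality, $L^p$ and BMO estimates for a square function, and the covering estimate for parallelograms from [1].

Bateman and Thiele [3] removed the frequency restriction for $p>3/2$. Guo treated fields constant on Lipschitz curves [10] and variation norms [11], building on the same time-frequency method. Di Plinio, Guo, Thiele and Zorin-Kranich [8] use the single band estimate as a black box. See [9] for a recent survey. I know of no earlier proof of the full range of Theorem 1 by a different method.

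### What is new

We give a much shorter proof of Theorem 1, which treats all $p$ at once and uses only classical tools. The main observation is that, since $v$ depends only on $x$, one can take the $L^p$ norm in $y$ *first*. All stopping times and exceptional sets then live on the line, and the geometry of parallelograms disappears.

What remains is Theorem 2 below, a maximal inequality of Carleson type in which shears replace modulations. It gives bounds on $L^s_xL^p_y$ for all $1<s,p<\infty$, which I have not seen stated before.

The vector-valued Carleson theorems of [7, 13] concern scalar modulations, and we do not use them. We prove Theorem 2 directly. Its proof is short because the packing inequality (Lemma 5) is allowed to lose an arbitrary fixed power of the level. We can therefore use sharp cutoffs and very widely separated slopes, and prove the inequality by induction on the number of intervals.

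### Sources of the ideas

The overall scheme comes from Carleson's original proof [6]. One sorts scales by the size of local Fourier coefficients, passes to a nearby distinguished frequency, and uses the maximal Hilbert transform and a Marcinkiewicz function. Di Plinio [7] recently used a packing bound for single tiles, together with pointwise estimates off exceptional sets, to prove Carleson's theorem in every UMD space. Our argument shares that principle.

The $L^2$ computation in Lemma 5 is a simple relative of the size lemma of Lacey and Thiele [16]. Interpolating a Hilbert space orthogonality estimate against a bound that needs no orthogonality is an idea used by Hytönen and Lacey [13].

## 2. Reduction to the line

Fix $1<p,s<\infty$. Constants may depend on $p$ and $s$. The letters $I,J,K$ denote compact intervals of positive length, and $cI$ is the concentric dilate of $I$. We write $\hat g(\eta)=\int g(y)e^{-iy\eta}\,dy$.

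Fix a real even Schwartz function $\phi$ such that $0\le\hat\phi\le1$, $\hat\phi=1$ near $\{1\le|\eta|\le2\}$, and $\hat\phi=0$ on $[-\frac12,\frac12]$. Let
$$X=\{g\in L^p(\mathbb R):\ \phi*g=g\}.$$
This is a closed subspace of $L^p(\mathbb R)$. We write $\|\cdot\|$ for its norm and for the operator norm on it. We write $\|\cdot\|_r$ for the $L^r(\mathbb R)$ norm of a scalar or $X$-valued function.

The translations $U_tg=g(\cdot+t)$ form a group of isometries of $X$. Since $U_tg=(U_t\phi)*g$ on $X$, the map $t\mapsto U_t$ is $C^1$ in operator norm, and
$$\Big\|\frac{d}{dt}U_t\Big\|\le\|\phi'\|_1. \tag{1}$$

For locally integrable $F,h:\mathbb R\to X$, define
$$F_\theta(z)=U_{\theta z}F(z),\qquad H_{a,b}h(x)=\int_{a<|t|<b}h(x-t)\,\frac{dt}{t},$$
$$H^*h(x)=\sup_{0<a<b}\|H_{a,b}h(x)\|,\qquad \mathcal CF(x)=\sup_{\theta\in\mathbb R}H^*F_\theta(x).$$
The last two are suprema of continuous functions of $x$, so they are measurable.

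**Theorem 2.** *For every $F\in L^s(\mathbb R;X)$, we have $\|\mathcal CF\|_s\le C_{p,s}\|F\|_s$.*

**Proof of Theorem 1 from Theorem 2.** Rename $\Pi_\tau f$ as $f$, and assume $f\in L^p$. Replacing $v$ by $(1,u)$, where $u=v_2/v_1$, does not change $|H_vf|$. After a dilation of the plane we may assume $w=1$. Then $F(x)=f(x,\cdot)$ belongs to $L^p(\mathbb R;X)$. Put
$$T_{a,b}f(x,y)=\int_{a<|t|<b}f(x-t,y-tu(x))\,\frac{dt}{t}.$$
For each $x$,
$$T_{a,b}f(x,\cdot)=U_{-xu(x)}\,H_{a,b}F_{u(x)}(x). \tag{2}$$
Hence $\|T_{a,b}f(x,\cdot)\|\le\mathcal CF(x)$. Theorem 2 with $s=p$ gives $\|T_{a,b}f\|_{L^p}\le C_p\|f\|_{L^p}$, uniformly in $a,b,u$.

Since $\hat f$ has compact support, $f$ is smooth, so the limit as $a\to0$ exists everywhere. For each $x$ we also have
$$\iint|f(x-t,y-tu(x))|^p\,dt\,dy=\|f\|_{L^p}^p.$$
By Hölder's inequality, the integral over $|t|>1$ defining $H_vf(x,y)$ therefore converges absolutely for almost every $y$. Thus the principal value exists almost everywhere, and Fatou's lemma finishes the proof. $\square$

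### Tools

We use the Hardy–Littlewood theorem for the uncentered maximal operator $M$, Lebesgue differentiation, Marcinkiewicz interpolation, and the following two classical facts.

**(A) The maximal Hilbert transform.** For $1<r<\infty$ and $h\in L^r(\mathbb R;L^p)$, we have $\|H^*h\|_r\le C_{p,r}\|h\|_r$.

For the ordinary Hilbert transform $H$, the case $r=p$ is M. Riesz's theorem with Fubini's theorem. The other $r$ follow by vector-valued Calderón–Zygmund theory [4]. Cotlar's inequality $H^*h\lesssim M\|Hh\|+M\|h\|$ then gives (A).

**(B) The Riesz–Thorin theorem for mixed norms** [5]. Suppose a linear operator has norms $A_0$ and $A_1$ between two pairs of mixed-norm Lebesgue spaces, and let $0<\vartheta<1$. Average each pair of reciprocal exponents with weights $1-\vartheta$ and $\vartheta$. Between the resulting spaces, the operator has norm at most $A_0^{1-\vartheta}A_1^\vartheta$.

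## 3. Estimates for one slope

For locally integrable $h:\mathbb R\to X$, define
$$[h]_I=\frac1{|I|}\sup_{K\subset I}\Big\|\int_Kh\Big\|,\qquad \mu_ah(x)=\sup\big\{[h]_I:\ x\in I,\ |I|\ge a\big\}.$$
The norm is outside the integral, so these quantities detect cancellation. The number $|I|\,[h]_I$ increases with $I$ and is at most $\int_I\|h\|$.

Let $\Phi$ be a primitive of $h$, and let $\kappa$ be a scalar or operator-valued $C^1$ function on $\mathbb R\setminus\{0\}$. Integration by parts gives
$$\Big\|\int_{a<|t|<b}\kappa(t)h(x-t)\,dt\Big\|\le\sum_{t=\pm a,\pm b}\|\kappa(t)\|\,\|\Phi(x-t)\|+\int_{a<|t|<b}\|\kappa'(t)\|\,\|\Phi(x-t)\|\,dt. \tag{3}$$

**Lemma 3.** *Suppose $0<a<b$ and $\mu_aF_\theta(x)\le\lambda$. Then:*

1. $\|H_{a,b}F_\theta(x)\|\le4\lambda+2\lambda\log(b/a)$.
2. *If $|\alpha-\theta|\le1/b$, then $\|H_{a,b}F_\theta(x)\|\le\|H_{a,b}F_\alpha(x)\|+C\lambda$.*

**Proof.** The primitive $\Phi(z)=\int_x^zF_\theta$ satisfies $\|\Phi(x-t)\|\le\lambda|t|$ for $|t|\ge a$. Part 1 is (3) with $\kappa(t)=1/t$.

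For part 2, put $\delta=\alpha-\theta$. Then
$$U_{-\delta x}H_{a,b}F_\alpha(x)-H_{a,b}F_\theta(x)=\int_{a<|t|<b}\kappa(t)F_\theta(x-t)\,dt,\qquad \kappa(t)=\frac{U_{-\delta t}-\mathrm{Id}}{t}.$$
By (1), $\|\kappa(t)\|+|t|\,\|\kappa'(t)\|\lesssim|\delta|$. So (3) bounds the difference by $C\lambda|\delta|b\le C\lambda$. Finally, $U_{-\delta x}$ is an isometry. $\square$

The next lemma says that, where the averages of $h$ are at most $\lambda$, its Hilbert transform behaves as if $h$ itself were bounded by $\lambda$.

**Lemma 4.** *Let $h:\mathbb R\to X$ be locally integrable, $I$ an interval, $\lambda>0$ and $1<r<\infty$. There is a measurable $W\ge0$ with $\|W\|_r\le C_r\lambda|I|^{1/r}$ such that $\|H_{a,b}h(x)\|\le W(x)$ whenever*
$$0<a<b,\qquad[x-b,x+b]\subset I,\qquad\mu_ah(x)\le\lambda. \tag{4}$$

**Proof.** We may assume $[h]_I\le\lambda$, since otherwise (4) never holds. Bisect $I$ repeatedly, stopping at an interval $J$ as soon as $[h]_J>2\lambda$. The stopping intervals have disjoint interiors. Comparing each with its parent gives $[h]_J\le4\lambda$.

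Let $h_0$ equal the average of $h$ over $J$ on the interior of each stopping interval $J$. Let $h_0=h$ on the rest of $I$, and $h_0=0$ off $I$. By Lebesgue differentiation, $\|h_0\|\le4\lambda$ almost everywhere. On $I$, the primitive $\Phi(z)=\int_{\min I}^z(h-h_0)$ vanishes outside the stopping intervals, and $\|\Phi\|\le8\lambda|J|$ on each $J$.

Assume (4), and suppose a stopping interval $J$ contains a point at distance at least $a$ from $x$. The smallest interval $J'$ containing $J$ and $x$ has length at least $a$, so
$$2\lambda|J|<|J|\,[h]_J\le|J'|\,[h]_{J'}\le\lambda|J'|=\lambda\big(|J|+\operatorname{dist}(x,J)\big).$$
Thus $\operatorname{dist}(x,J)>|J|$. Only such intervals contribute when we apply (3) to $h-h_0$ with $\kappa(t)=1/t$. Each boundary term is then at most $8\lambda$, and each such $J$ contributes at most $8\lambda|J|^2/\operatorname{dist}(x,J)^2$ to the integral. Therefore
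$$\|H_{a,b}(h-h_0)(x)\|\le32\lambda\big(1+\Delta(x)\big),\qquad\Delta(x)=\sum_J\frac{|J|^2}{(|J|+\operatorname{dist}(x,J))^2}.$$

Take $W=H^*h_0+32\lambda(\mathbf 1_I+\Delta)$. The first term has the required norm by (A). For $\psi\ge0$,
$$\int\Delta\psi\lesssim\sum_J|J|\inf_JM\psi\le\int_IM\psi\le C_r|I|^{1/r}\|\psi\|_{r'}.$$
Hence $\|\Delta\|_r\le C_r|I|^{1/r}$ by duality. $\square$

## 4. Few slopes have large averages

Fix $F\in L^s(\mathbb R;X)$. Define constants depending only on $p$ and $s$ by
$$q=p+p'+s,\qquad C_0=\max(5,\|\phi\|_1),\qquad N=q\,(2s'+\log_2C_0).$$
Let $0<\lambda\le\frac12$ and $D=\lambda^{-N}$. Call a pair $(I,\theta)$ **$\lambda$-heavy** if
$$\int_I\|F\|^s\le|I|\qquad\text{and}\qquad[F_\theta]_I>\lambda.$$
The **box** of the pair is $I\times[\theta-D/|I|,\ \theta+D/|I|]$.

**Lemma 5.** *If $(I_1,\theta_1),\dots,(I_n,\theta_n)$ are $\lambda$-heavy and have pairwise disjoint boxes, then*
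$$\sum_j|I_j|\le D\int_{\bigcup_jI_j}\min(1,\|F\|^s).$$

**Proof.** We use induction on $n$. The case $n=0$ is trivial. Put $S=\sum_j|I_j|$ and $E=\bigcup_jI_j$. Choose intervals $K_j\subset I_j$ with $\|\int_{K_j}F_{\theta_j}\|>\lambda|I_j|$. For a tuple $\mathbf g=(g_1,\dots,g_n)$ of scalar functions on $\mathbb R$, define
$$T\mathbf g(z,y)=\sum_j\mathbf 1_{K_j}(z)\,(\phi*g_j)(y-\theta_jz).$$

*Step 1: orthogonality.* Suppose $\|g_j\|_2\le1$ for all $j$. By Plancherel's theorem in $y$, the inner product of the $j$th and $k$th summands is
$$\frac1{2\pi}\int\hat\phi(\eta)^2\,\hat g_j(\eta)\overline{\hat g_k(\eta)}\int_{K_j\cap K_k}e^{-i(\theta_j-\theta_k)z\eta}\,dz\,d\eta.$$
It is at most $|I_j|$ if $j=k$, and it vanishes if $I_j\cap I_k=\emptyset$. In the remaining cases its modulus is at most $4/|\theta_j-\theta_k|$, because $|\eta|\ge\frac12$ on the support of $\hat\phi$.

Let $\mathcal N_j$ be the set of $k\ne j$ such that $I_k$ meets $I_j$ and $|I_k|\le|I_j|$. For these $k$ we have $I_k\subset3I_j$. Since the boxes are disjoint, we also have $|\theta_j-\theta_k|>D/|I_k|$. The set $\mathcal N_j$ has fewer than $n$ elements, so the induction hypothesis gives $\sum_{k\in\mathcal N_j}|I_k|\le3D|I_j|$. Consequently
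$$\|T\mathbf g\|_{L^2(\mathbb R^2)}^2\le S+2\sum_j\sum_{k\in\mathcal N_j}\frac{4|I_k|}{D}\le25S.$$

*Step 2: interpolation.* Since $1/q<1/p'<1-1/q$, there is $\rho\in(1,\infty)$ with
$$\frac1{p'}=\frac2q\cdot\frac12+\Big(1-\frac2q\Big)\frac1\rho.$$
Step 1 and the triangle inequality give, respectively,
$$\|T\mathbf g\|_{L^2_zL^2_y}\le C_0S^{1/2}\max_j\|g_j\|_2,\qquad\|T\mathbf g\|_{L^1_zL^\rho_y}\le C_0S\max_j\|g_j\|_\rho.$$
Apply (B), with weight $2/q$ on the first bound. This gives
$$\|T\mathbf g\|_{L^{q'}_zL^{p'}_y}\le C_0S^{1/q'}\max_j\|g_j\|_{p'}. \tag{5}$$

*Step 3: duality.* Let $L=(2/\lambda)^{1/(s-1)}$ and $G=F\,\mathbf 1_{\{\|F\|\le L\}}$. Then
$$\int_{I_j}\|F-G\|\le L^{1-s}\int_{I_j}\|F\|^s\le\frac\lambda2|I_j|,$$
so $\|\int_{K_j}G_{\theta_j}\|\ge\lambda|I_j|/2$. Choose $g_j$ with $\|g_j\|_{p'}=1$ whose integral against $\int_{K_j}G_{\theta_j}$ equals this norm, and sum over $j$. Since $G(z)=\phi*G(z)$ and $\phi$ is even, Hölder's inequality and (5) give
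$$\frac\lambda2S\le\iint G(z)(y)\,T\mathbf g(z,y)\,dy\,dz\le C_0S^{1/q'}\Big(\int_E\|G\|^q\Big)^{1/q}.$$
Therefore
$$S\le\Big(\frac{2C_0L}{\lambda}\Big)^q\int_E\Big(\frac{\|G\|}{L}\Big)^q.$$
The integrand is at most $\min(1,\|F\|^s)$, because $\|G\|/L\le\min(1,\|F\|)$ and $q\ge s$. The factor in front equals $C_0^q(2/\lambda)^{qs'}$, which is at most $\lambda^{-N}=D$ because $\lambda\le\frac12$. This closes the induction. $\square$

**Corollary 6.** *There is a countable family $\mathcal A_\lambda$ of pairs $(I,\alpha)$ such that*
$$\sum_{(I,\alpha)\in\mathcal A_\lambda}|I|\le\lambda^{-N}\|F\|_s^s, \tag{6}$$
*and such that for every $\lambda$-heavy pair $(J,\beta)$ there is $(I,\alpha)\in\mathcal A_\lambda$ with*
$$3J\subset9I,\qquad|\alpha-\beta|\le3D/|J|. \tag{7}$$

**Proof.** This is Vitali's covering argument. The intervals of heavy pairs have bounded length, since $\lambda<[F_\theta]_I\le|I|^{-1/s}\|F\|_s$. Go through the ranges $2^k\le|I|<2^{k+1}$ in decreasing order. At each stage, add a maximal collection of heavy pairs from that range, subject to all chosen boxes being disjoint.

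The resulting family is countable, since its boxes are disjoint and have nonempty interior. Lemma 5, applied to finite subfamilies, gives (6). By maximality, the box of any heavy pair $(J,\beta)$ meets the box of a chosen pair $(I,\alpha)$ with $|J|\le2|I|$. This implies (7). $\square$

## 5. Proof of Theorem 2

Let $F\in L^s(\mathbb R;X)$ be nonzero. We show that, for a constant $C_1=C_1(p,s)$,
$$|\{\mathcal CF>C_1\}|\lesssim\|F\|_s^s. \tag{8}$$
By homogeneity this is the weak type $(s,s)$ bound. Since $s\in(1,\infty)$ is arbitrary and $\mathcal C$ is sublinear, Marcinkiewicz interpolation with $X$ fixed then gives Theorem 2.

**The majorant.** Let $\lambda$ range over $\frac12,\frac14,\frac18,\dots$, and put $r=2N$. For each $(I,\alpha)\in\mathcal A_\lambda$, apply Lemma 4 to the function $F_\alpha$, the interval $9I$ and the level $2\lambda$. Let $W_\lambda$ be the supremum of the resulting functions, with $W_\lambda=0$ if $\mathcal A_\lambda$ is empty. By (6),
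$$\|W_\lambda\|_r^r\lesssim\lambda^r\sum_{(I,\alpha)\in\mathcal A_\lambda}|I|\le\lambda^{r/2}\|F\|_s^s.$$
Taking $r$th roots and summing over $\lambda$, we obtain
$$\Big\|\sum_\lambda W_\lambda\Big\|_r^r\lesssim\|F\|_s^s. \tag{9}$$
The set $\Omega=\{M(\|F\|^s)>1\}$ has measure $\lesssim\|F\|_s^s$. So (8) follows from (9) and Chebyshev's inequality once we prove
$$\mathcal CF(x)\le C+\sum_\lambda W_\lambda(x)\qquad\text{for }x\notin\Omega. \tag{10}$$

**Sorting the scales.** Fix $x\notin\Omega$ and $\theta\in\mathbb R$. For $t>0$ put
$$m(t)=\sup_{|\beta-\theta|\le1/t}\mu_tF_\beta(x).$$
This function is nonincreasing. It is at most $1$ because $x\notin\Omega$, and positive because $F\ne0$. Hence the sets
$$\Gamma_\lambda=\{t>0:\ \lambda<m(t)\le2\lambda\}$$
are convex and partition $(0,\infty)$. We claim that
$$\|H_{a,b}F_\theta(x)\|\le C\lambda\log(1/\lambda)+W_\lambda(x)\qquad\text{for }a<b\text{ in }\Gamma_\lambda. \tag{11}$$

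The claim implies (10). Indeed, by continuity in $a$ and $b$, it extends to the closure of $\Gamma_\lambda$ in $(0,\infty)$. Split an arbitrary range of truncation into its intersections with the sets $\Gamma_\lambda$, and sum (11). Since $\sum_\lambda\lambda\log(1/\lambda)<\infty$ and the bound does not depend on $\theta$, we get (10).

**Proof of (11).** Since $m(b)>\lambda$, there are an interval $J\ni x$ with $|J|\ge b$ and a slope $\beta$ with $|\beta-\theta|\le1/b$ such that $[F_\beta]_J>\lambda$. As $x\notin\Omega$, the pair $(J,\beta)$ is $\lambda$-heavy. With $D=\lambda^{-N}$, Corollary 6 gives $(I,\alpha)\in\mathcal A_\lambda$ such that
$$[x-b,x+b]\subset3J\subset9I,\qquad|\alpha-\theta|\le4D/b.$$

Put $c=\max(a,\,b/(4D))$. Since $\mu_cF_\theta(x)\le\mu_aF_\theta(x)\le m(a)\le2\lambda$, part 1 of Lemma 3 gives
$$\|H_{c,b}F_\theta(x)\|\le8\lambda+4\lambda\log(4D)\lesssim\lambda\log(1/\lambda).$$
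If $c=a$, this proves (11).

Otherwise $|\alpha-\theta|\le1/c\le1/a$, so also $\mu_aF_\alpha(x)\le m(a)\le2\lambda$. Part 2 of Lemma 3, followed by Lemma 4, gives
$$\|H_{a,c}F_\theta(x)\|\le\|H_{a,c}F_\alpha(x)\|+C\lambda\le W_\lambda(x)+C\lambda.$$
Adding the last two displays proves (11). This completes the proofs of Theorems 2 and 1. $\square$

## 6. Remarks

1. The proof never uses the bound on the slope. By (2), Theorem 2 bounds $T_{a(x),b(x)}$ on $L^s_xL^p_y$ for all $1<s,p<\infty$. Here $u(x)$ and $0<a(x)<b(x)<\infty$ are arbitrary measurable functions, and $\hat f$ need only be supported in $\mathbb R\times\{1\le|\eta|\le2\}$.

2. Each of the other hypotheses has one role. That $v$ depends only on $x$ gives (2). The upper bound on $|\eta|$ gives (1), so nearby slopes are interchangeable. The lower bound on $|\eta|$ gives Step 1 of Lemma 5, so distant slopes are almost orthogonal.
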